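\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[The finite Liv\v{s}ic theorem]{Closed orbits of bounded length and\\ the optimal rate in the finite Liv\v{s}ic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a H\"older function integrates to zero over every closed orbit of length at most $T$ of a transitive Anosov flow. We bound its uniform distance from the coboundaries. The exponential rate that we obtain is best possible for geodesic flows of hyperbolic manifolds, and for all volume preserving Anosov flows in dimension three. Our bound contains a secondary factor $\exp(C\sqrt{T})$, and we give examples in which a factor of this shape is really present.
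\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\varphi_t$ be a smooth transitive Anosov flow on a closed connected Riemannian manifold $M$, with generator $X$. Let $\lambda>0$ be such that, on the stable and unstable bundles,
\begin{equation}\label{rate}
\|D\varphi_t|_{E^s}\|+\|D\varphi_{-t}|_{E^u}\|\ll e^{-\lambda t}\qquad (t\ge 0).
\end{equation}
Fix $0<\alpha\le 1$, and write $\|f\|_\alpha$ for the sum of the supremum norm and the $\alpha$-H\"older constant of a real function $f$ on $M$. A theorem of Liv\v{s}ic \cite{livsic} says that if $f$ is H\"older and integrates to zero over every closed orbit, then $f$ is a coboundary $Xu$. This paper asks what can be said when only the closed orbits $\gamma$ of length $\ell(\gamma)\le T$ are tested. We study
\begin{equation}\label{defE}
E(T):=\sup\Big\{\Big|\int f\,d\mu\Big| :\ \|f\|_\alpha\le 1,\ \int_\gamma f=0\text{ whenever }\ell(\gamma)\le T\Big\},
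\end{equation}
where $\mu$ runs over the invariant probability measures.

For each $f$, the largest value of $|\int f\,d\mu|$ equals $\inf_u\|f-Xu\|_\infty$, where $u$ and $Xu$ are continuous. One inequality is clear. For the other, note that $u=-\int_0^S(1-t/S)f\circ\varphi_t\,dt$ has $f-Xu=S^{-1}\int_0^S f\circ \varphi_t\,dt$, and let $S\to\infty$. So $E(T)$ is the smallest uniform error with which Liv\v{s}ic's theorem holds for this finite set of data. All constants below may depend on the flow, on $\lambda$ and on $\alpha$.

\begin{thm}\label{thm1}
There is a constant $C$ with the following property. Let $T\ge 1$ and $\eta\ge 0$, and suppose that $|\int_\gamma f|\le\eta$ for all closed orbits of length at most $T$. Then every invariant probability measure $\mu$ satisfies
\[
\Big|\int f\,d\mu\Big|\le \big(\eta+\|f\|_\alpha\, e^{-\alpha\lambda T/2}\big)\,e^{C\sqrt T}.
\]
In particular $E(T)\le \exp(-\tfrac12\alpha\lambda T+C\sqrt T)$.
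\end{thm}

A piece of orbit of length $T$ locates its midpoint, transversally to the flow, to within $O(e^{-\lambda T/2})$. The usual cutting and pasting arguments need closed orbits long enough to hold at least two such pieces, and so lose at least half of the exponent. We avoid the loss by shortening a closed orbit in as many as $\sqrt T$ places at once.

By the Hahn--Banach theorem, Theorem \ref{thm1} may also be read as a quadrature formula. For each $\mu$ there are real weights $c_\gamma$ with $\sum|c_\gamma|\le e^{C\sqrt T}$ such that, for all $f$,
\begin{equation}\label{quad}
\Big|\int f\,d\mu-\sum_{\ell(\gamma)\le T}c_\gamma\int_\gamma f\Big|\le \|f\|_\alpha\exp\big(-\tfrac12\alpha\lambda T+C\sqrt T\big).
\end{equation}
Our second result identifies the exact rate of decay of $E(T)$ for two basic classes of flows.

\begin{thm}\label{thm2}
Let $T\to\infty$.

1. For the geodesic flow of a closed manifold of constant curvature $-1$,
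\[
E(T)=\exp\big(-(\tfrac12\alpha+o(1))T\big).
\]

2. Suppose that $M$ has dimension three and that the flow preserves a smooth volume. If $\chi$ denotes the infimum of the positive Lyapunov exponents of the closed orbits, then
\[
E(T)=\exp\big(-(\tfrac12\alpha\chi+o(1))T\big).
\]
\end{thm}

The second part includes the geodesic flow of every closed negatively curved surface.

The problem of finding a finite form of Liv\v{s}ic's theorem goes back to S.~Katok \cite{katok}, who obtained an error decaying like a power of $T$ for contact flows in dimension three. Gou\"ezel and Lefeuvre \cite{GL} proved a bound of that kind for all transitive Anosov flows, and applied it to the X-ray transform. Exponential bounds appear in O'Hare's work \cite{ohare} on finite periodic data of expanding circle maps, and for flows in a recent preprint of DeWitt, Durham, Marshall Reber and O'Hare \cite{DDMO}. (We cite the last work from memory and have not compared constants with it. Theorem \ref{thm2} shows that no general exponent can exceed ours.) The earlier theorems for flows also control H\"older norms of $u$, which we do not consider. As far as we know, the true rate had not been determined even for a hyperbolic surface.

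One may wonder whether the factor $e^{C\sqrt T}$ is a defect of the proof. For the suspension of an automorphism of the two-dimensional torus there are about $e^{\lambda T}$ points of period at most $T$, typically about $e^{-\lambda T/2}$ apart. This suggests that $E(T)$ should be within a power of $T$ of $e^{-\alpha\lambda T/2}$. That guess is wrong.

\begin{thm}\label{thm3}
Let $A\in SL_2(\mathbb Z)$ have trace at least $4$, and let $e^\lambda$ be its larger eigenvalue. For the suspension, with constant roof $1$, of the automorphism $A$ of $\mathbb R^2/\mathbb Z^2$, there are positive constants $c$ and $C$ such that for all large $T$
\[
\exp\big(-\tfrac12\alpha\lambda T+c\sqrt T\big)\le E(T)\le\exp\big(-\tfrac12\alpha\lambda T+C\sqrt T\big).
\]
\end{thm}

The lower bound rests on a principle familiar from BCH codes \cite{BC,hocq}, where the conditions attached to exponents in one cyclotomic coset count as a single condition. Here the matrix $A$ takes the place of the Frobenius map.

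We note finally that the weights in \eqref{quad} are allowed to take both signs. The problem with positive weights behaves differently: Bressaud and Quas \cite{BQ} showed, for shift spaces, that periodic orbits approximate minimizing measures faster than any power of the period, but in general not exponentially fast.

\section{Proof of Theorem \ref{thm1}}

\noindent We may assume that $\|f\|_\alpha=1$ and, by enlarging $C$, that $T$ is large. We use the symbolic coding of Bowen \cite{bowen} and Ratner \cite{ratner}; see also \cite{FH} for this and the other standard facts about Anosov flows used below. There is a strongly connected directed graph on a finite set of $a$ letters, with space of two-sided infinite paths $\Sigma$ and shift $\sigma$, and there are continuous maps $\pi:\Sigma\to M$ and $r:\Sigma\to[r_0,r_1]\subset(0,\infty)$ such that
\[
\pi(\sigma x)=\varphi_{r(x)}(\pi x).
\]
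Every orbit meets $\pi(\Sigma)$. The point $\pi x$ lies on a small smooth disc, transverse to the flow and depending only on $x_0$, and once $x_0$ and $x_1$ are given $r(x)$ is a smooth function of $\pi x$. Sequences that agree in all places $n\ge0$ (respectively $n\le 0$) are mapped into the same local weak stable (respectively unstable) manifold.

Put
\[
F(x)=\int_0^{r(x)}f(\varphi_t\pi x)\,dt,\qquad \tau_x(i,j)=\sum_{i\le n<j}r(\sigma^nx),
\]
and call $\tau_x(i,j)$ the \emph{duration} of the block of places $[i,j)$ in $x$. We need two consequences of the coding. First, for a constant $C_0$,
\begin{equation}\label{dist}
|\tau_x(i,j)-\tau_y(i,j)|\le C_0\qquad\text{if $x$ and $y$ agree on }[i,j).
\end{equation}
Secondly, if $i,j\ge 0$ and $x$ and $y$ agree on $[-i,j)$, then
\begin{equation}\label{var}
|F(x)-F(y)|\ll e^{-\alpha\lambda\tau_x(-i,0)}+e^{-\alpha\lambda\tau_x(0,j)}.
\end{equation}
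Indeed, suppose that $x$ and $y$ agree on $[-i,j)$, where we may take $j\ge2$. Let $z$ agree with $y$ in the negative places and with $x$ elsewhere. Then $z$ and $x$ agree from the place $-i$ onwards, so that \eqref{rate} and the transversality of the discs give $d(\pi x,\pi z)\ll e^{-\lambda\tau_x(-i,0)}$. In the same way $d(\pi z,\pi y)\ll e^{-\lambda\tau_y(0,j)}$. It follows that $|r(x)-r(y)|\ll e^{-\lambda r_0i}+e^{-\lambda r_0j}$, and summing this over a block gives \eqref{dist}. Since $|F(x)-F(y)|\ll d(\pi x,\pi y)^\alpha$, we then obtain \eqref{var}.

By a \emph{cycle} we mean a closed walk $w=w_0\cdots w_{n-1}$ in the graph. If $x$ is the sequence obtained by repeating $w$, put
\[
L(w)=\tau_x(0,n),\qquad I(w)=\sum_{0\le p<n}F(\sigma^px).
\]
Let $J(L)$ be the largest value of $|I(w)|$ over the cycles with $L(w)\le L$, or zero if there are none. A cycle describes a closed orbit, traversed $O(L(w))$ times, and so our hypothesis gives $J(T)\ll\eta T$. The heart of the matter is the following proposition, which bounds $I(w)$ in terms of shorter cycles.

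\begin{prop}\label{prop2}
There is a constant $0<c<1$ with the following property. If $w$ is a cycle with $L(w)=L$, and $k$ is an even integer with $2\le k\le c\sqrt L$, then
\[
|I(w)|\le 8^k\Big(J\Big(L-\frac{cL}{k}\Big)+O\big(Le^{-\alpha\lambda(L/2-3L/k)}\big)\Big).
\]
\end{prop}

Let us first deduce the theorem. We claim that for any fixed $K>1$
\begin{equation}\label{KT}
J(KT)\le\big(\eta+e^{-\alpha\lambda T/2}\big)e^{O(\sqrt T)}.
\end{equation}
Put
\[
R_0=\frac{8\sqrt{KT}}{c},\qquad R_i=\Big(1-\frac c8\Big)^{-i}R_0,\qquad J_i=J\big(\min(T-R_0+R_i,\,KT)\big).
\]
Consider a cycle with $T<L\le KT$, and write $R=L-T+R_0$. Then $R\le L$, and $R_{i-1}<R\le R_i$ for some $i\ge1$. Let $k$ be the least even integer that is at least $6L/R$. Then $k\le 8L/R$, and this is at most $c\sqrt L$ and also at most $k_i:=8KT/R_{i-1}$. Further
\[
L-\frac{cL}k\le L-\frac{cR}{8}\le T-R_0+R_{i-1},\qquad \frac L2-\frac{3L}k\ge\frac{T-R_0}2 .
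\]
The proposition therefore gives $J_i\le 8^{k_i}(J_{i-1}+\delta)$ for some $\delta\ll Te^{-\alpha\lambda(T-R_0)/2}$ independent of $i$. Hence
\[
J_i+\delta\le 2\cdot 8^{k_i}(J_{i-1}+\delta).
\]
We begin at $J_0=J(T)\ll\eta T$, and reach $J(KT)$ after $O(\log T)$ steps. The $k_i$ form a geometric progression with sum $O(\sqrt T)$, and \eqref{KT} follows.

With orbits of length $KT$ at our disposal we may finish by a finite version of Liv\v{s}ic's argument. Let $N=\lceil T/r_0\rceil$. Form the directed graph whose vertices are the admissible words of $2N$ letters and whose edges are the admissible words of $2N+1$ letters, each leading from its prefix to its suffix. Any vertex may be reached from any other in at most $2N+a$ steps. For each edge $e$ choose some $x$ with $x_{-N}\cdots x_N=e$, and put $\widetilde F(e)=F(x)$. By \eqref{var}, a different choice would alter this by $O(e^{-\alpha\lambda T})$. Extend $\widetilde F$ additively to walks. A closed walk of $n$ steps corresponds to a cycle of $n$ letters. Thus \eqref{KT}, with $K$ suitably large, shows that $|\widetilde F|\le\Delta$ on all closed walks of at most $4N+2a+1$ steps, where
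\[
\Delta=\big(\eta+e^{-\alpha\lambda T/2}\big)e^{O(\sqrt T)}.
\]

Fix a base vertex. For each vertex $v$, let $P_v$ be a shortest walk from the base to $v$, and $Q_v$ a shortest walk back. If $e$ leads from $v$ to $v'$, then comparing the closed walks $P_veQ_{v'}$ and $P_{v'}Q_{v'}$ gives
\[
\big|\widetilde F(e)+\widetilde F(P_v)-\widetilde F(P_{v'})\big|\le 2\Delta .
\]
Summing this along any $x\in\Sigma$, we find that
\[
\limsup_{n\to\infty}\frac1n\Big|\sum_{0\le p<n}F(\sigma^px)\Big|\le 2\Delta+O(e^{-\alpha\lambda T}).
\]
Along every orbit of the flow, the limit points of the time averages of $f$ therefore obey the same bound multiplied by $1/r_0$. The theorem follows from the ergodic theorem.

It remains to prove the proposition, for which we need an elementary inequality. For a vector $b=(b_0,\dots,b_{k-1})$ of non-negative integers write $|b|=\sum b_j$, and for $S\subset\{0,\dots,k-1\}$ let $1_S$ be its indicator vector.

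\begin{lemma}\label{lem2}
Let $G$ be a real function on $\{0,\dots,k\}^k$, and for $|b|<k$ put
\[
DG(b)=\sum_{S\subset\{0,\dots,k-1\}}(-1)^{|S|}G(b+1_S).
\]
Then
\[
|G(0)|\le 4^k\max_{|b|<k}|DG(b)|+8^k\max_{|b|\ge k}|G(b)|.
\]
\end{lemma}

\begin{proof}
There are $\binom{2k-1}{k}\le4^k$ vectors with $|b|<k$, so $\sum_{|b|<k}DG(b)$ expands into at most $8^k$ terms $\pm G(b')$. If $|b'|<k$, the total coefficient of $G(b')$ is the sum of $(-1)^{|S|}$ over all subsets $S$ of the support of $b'$. This is $1$ for $b'=0$, and is $0$ otherwise. All remaining terms have $|b'|\ge k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Let $w$ have $n$ letters, let $x$ be its periodic sequence, and put
\[
h=\frac{L}{(a+1)k^2}.
\]
We take $c\le 1/(2a+2)$ so small that $k\le c\sqrt L$ forces $h\ge2(r_1+C_0)$. For $0\le\nu\le(a+1)k^2$, define the place $p_\nu$ by
\[
\tau_x(0,p_\nu)\le\nu h<\tau_x(0,p_\nu+1).
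\]
These marked places increase strictly from $0$ to $n$. Divide $w$ into the $k$ \emph{arcs}
\[
Y_j=[\,p_{j(a+1)k},\ p_{(j+1)(a+1)k}\,),\qquad 0\le j<k,
\]
whose indices we read modulo $k$. The marked places in an arc fall into $k$ consecutive groups of $a+1$. In each group choose two places $p<p'$ carrying the same letter, and call $[p,p')$ a \emph{loop}. Each arc now contains $k$ loops, each of duration between $h-r_1$ and $ah+r_1$. No two loops overlap or are adjacent, and deleting any set of loops from $w$ leaves a cycle. For $b\in\{0,\dots,k\}^k$, let $w_b$ be the cycle obtained by deleting the first $b_j$ loops of $Y_j$, for every $j$. We shall apply Lemma \ref{lem2} to $G(b)=I(w_b)$.

If $b\ne0$, the letters of $w_b$ make up $|b|$ unbroken blocks of the cyclic word $w$. Applying \eqref{dist} to each block gives
\[
L(w_b)\le L-|b|(h-r_1)+|b|C_0\le L-\tfrac12|b|h .
\]
Since $\frac12kh\ge cL/k$, we conclude that
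\begin{equation}\label{short}
|G(b)|\le J(L-cL/k)\qquad\text{if }|b|\ge k.
\end{equation}

Next, any $k/2-1$ consecutive arcs have total duration at least $L/2-L/k-r_1$ in $w$. If $|b|<2k$, then what remains of these arcs in $w_b$ consists of at most $2k$ unbroken blocks of $w$. By \eqref{dist}, its duration in $w_b$ is at least
\begin{equation}\label{long}
\frac L2-\frac Lk-r_1-2k(ah+r_1+C_0)\ge\frac L2-\frac Lk-2k(a+1)h=\frac L2-\frac{3L}k .
\end{equation}

Now fix $b$ with $|b|<k$. Each $I(w_{b+1_S})$ is a sum of values of $F$, one for every place $p$ of $w$ that has not been deleted. Consider the contribution to $DG(b)$ of a single place $p\in Y_i$, and let $j=i+k/2$ be the index of the opposite arc. Pair each set $S$ not containing $j$ with $S\cup\{j\}$. The two sets carry opposite signs, and $p$ survives for both of them or for neither. If it survives, consider the two periodic sequences read with $p$ at the origin. They agree on the block formed by what remains of $Y_{j+1},\dots,Y_{j+k-1}$, and on each side of the origin this block contains the remains of $k/2-1$ consecutive arcs. By \eqref{var} and \eqref{long}, the two values of $F$ differ by $O(e^{-\alpha\lambda(L/2-3L/k)})$. Summing over the $2^{k-1}$ pairs and the $n\le L/r_0$ places, we obtain
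\[
DG(b)\ll 2^kLe^{-\alpha\lambda(L/2-3L/k)}.
\]
Since $G(0)=I(w)$, the proposition follows from this estimate, \eqref{short} and Lemma \ref{lem2}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

\noindent The upper bounds will come from Theorem \ref{thm1}. The lower bounds come from the fact that a closed orbit keeps other short closed orbits at a distance.

\begin{prop}\label{prop3}
Let $\gamma_0$ be a closed orbit of least period $\tau$, and suppose that the eigenvalues of its linearized Poincar\'e map have absolute values in $[e^{-\Lambda\tau},e^{\Lambda\tau}]$. Then
\[
E(T)\ge\exp\big(-(\tfrac12\alpha\Lambda+o(1))T\big).
\]
\end{prop}

For a geodesic flow in curvature $-1$ we may take $\lambda=1$ in \eqref{rate} and $\Lambda=1$ in the proposition. This gives the first part of the theorem.

In the second part, preservation of volume implies that the two non-zero Lyapunov exponents of a closed orbit are negatives of each other. The proposition thus applies with $\Lambda$ arbitrarily close to $\chi$. For the upper bound it is enough to check that \eqref{rate} holds for every $\lambda<\chi$. As $E^u$ is a line bundle, $\log\|D\varphi_t|_{E^u}\|=\int_0^t\psi\circ\varphi_s\,ds$ for a continuous function $\psi$, whose mean over any closed orbit is at least $\chi$. By the Anosov closing lemma, every ergodic measure is a weak limit of measures carried by closed orbits. Hence $\int\psi\,d\mu\ge\chi$ for all invariant probability measures $\mu$. Any weak limit of averages over longer and longer pieces of orbit is invariant, and so $t^{-1}\int_0^t\psi\circ\varphi_s\,ds\ge\lambda$ on all of $M$ once $t$ is large. The same argument applies to $E^s$, and the theorem follows.

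\begin{proof}[Proof of Proposition \ref{prop3}]
Fix $0<\epsilon<\frac12$; constants may now depend on $\epsilon$ and $\gamma_0$. Take a small disc transverse to $\gamma_0$, with coordinates in which $\gamma_0$ passes through $0$, and let $g$ be the first return map. Put $\rho=e^{(\Lambda+\epsilon)\tau}$, and use the norm
\[
\|y\|=\sum_{i\in\mathbb Z}e^{-(\Lambda+\epsilon/2)\tau|i|}\,|Dg(0)^iy| .
\]
If $\delta_0$ is small, then on the ball $\|y\|\le\delta_0$ we have $\|g^{\pm1}(y)\|\le\rho\|y\|$, and the return time is at least $(1-\epsilon)\tau$. Since $0$ is a hyperbolic fixed point, we may also suppose that no other point has its whole $g$-orbit in this ball.

Let $n$ be the least integer with $2n(1-\epsilon)\tau>T$, and put $\delta=\delta_0\rho^{-n}$. If $0<\|y\|\le\delta$, then the points $g^i(y)$ with $|i|\le n$ lie in the ball of radius $\delta_0$. They are distinct, since otherwise the whole $g$-orbit of $y$ would lie there. So $y$ lies on no closed orbit of length at most $T$.

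Let $\theta$ be a non-negative smooth function with integral $1$, supported in a short interval $(0,t_0)$. Define
\[
f(\varphi_ty)=\theta(t)\,\min(\|y\|,\ \delta-\|y\|)^\alpha\qquad(\|y\|\le\delta,\ 0\le t\le t_0),
\]
and put $f=0$ elsewhere. Then $f\ge0$ and $\|f\|_\alpha\ll1$, and $f$ vanishes on every closed orbit of length at most $T$.

As the flow is transitive, $\gamma_0$ has a homoclinic orbit, which approaches $\gamma_0$ exponentially fast in both directions. Applying the closing lemma to a long piece of it gives a closed orbit $\gamma\neq\gamma_0$, of length $O(T)$, that meets the ball $\|y\|\le\delta/2$. Under iteration of $g$ this orbit must leave that ball, and the last point before it does so has $\delta/(2\rho)\le\|y\|\le\delta/2$. Therefore $\int_\gamma f\gg\delta^\alpha$. Taking $\mu$ to be the probability measure on $\gamma$, we find that
\[
E(T)\gg\frac{\delta^\alpha}{T}\gg\frac1T\exp\Big(-\frac{\alpha(\Lambda+\epsilon)}{2(1-\epsilon)}\,T\Big).
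\]
Since $\epsilon$ is arbitrary, the proof is complete.
\end{proof}

\section{Toral automorphisms: Proof of Theorem \ref{thm3}}

\noindent The suspension is a transitive Anosov flow satisfying \eqref{rate}, so the upper bound is contained in Theorem \ref{thm1}. All closed orbits have integer length, and in proving the lower bound we may take $T$ to be a large integer. Put
\[
m=T-\lfloor\sqrt T/16\rfloor .
\]

\begin{prop}\label{prop4}
There is a complex trigonometric polynomial $F$ on $\mathbb R^2/\mathbb Z^2$ with the following properties.

1. If $1\le d\le T$ and $A^dx=x$, then $\sum_{0\le j<d}F(A^jx)=0$.

2. The functions $F\circ A^j$, for $j\in\mathbb Z$, are orthonormal.

3. We have $\|F\|_\infty\ll\sqrt T$ and $\|\nabla F\|_\infty\ll\sqrt T\,e^{\lambda m/2}$.
\end{prop}

To deduce the theorem, take $n=T^4$. By the second property there is a point $x\in\mathbb R^2$ with $|\sum_{0\le j<n}F(A^jx)|\ge T^2$. Choose $v\in[0,1)^2$ congruent to $A^nx-x$ modulo $\mathbb Z^2$, and put $y=x-(A^n-I)^{-1}v$. Then $y$ is fixed by $A^n$ on the torus, and
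\[
|A^jx-A^jy|\ll e^{-\lambda j}+e^{-\lambda(n-j)}\qquad(0\le j<n).
\]
The third property now gives
\[
\sum_{0\le j<n}|F(A^jx)-F(A^jy)|\ll\sqrt T\sum_{j\ge0}\min\big(1,e^{\lambda m/2-\lambda j}\big)\ll T^{3/2}.
\]
Hence either the real or the imaginary part of $F$, say $F_1$, has mean $\gg T^{-2}$ in absolute value over the periodic orbit of $y$. On the suspension put $f(x,t)=\theta(t)F_1(x)$, where $\theta$ is smooth, is supported in $(0,1)$ and has integral $1$. By the first property $f$ integrates to zero over all closed orbits of length at most $T$, and by the third $\|f\|_\alpha\ll\sqrt T e^{\alpha\lambda m/2}$. Thus
\[
E(T)\gg T^{-5/2}e^{-\alpha\lambda m/2},
\]
which gives the theorem with any $c<\alpha\lambda/32$.

The proof of the proposition depends on a count. Let $k$ be a prime between $4\sqrt T$ and $8\sqrt T$. Let $\mathcal W$ be the family of multisets $S$ consisting of $0$ together with $k-1$ elements of $\{1,\dots,m\}$, none occurring more than twice. Say that two members of $\mathcal W$ lie in the same \emph{$d$-class} if their reductions modulo $d$, as multisets, are translates of each other.

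\begin{lemma}\label{lem4}
The number of $d$-classes, summed over $1\le d\le T$, is at most $|\mathcal W|/2$.
\end{lemma}

\begin{proof}
There are $H=\binom{m+k-2}{k-1}$ multisets of size $k-1$ in $\{1,\dots,m\}$. At most $m\binom{m+k-5}{k-4}\le (k^3/m^2)H$ of them contain some element three times. So $|\mathcal W|=(1+o(1))H$.

Up to translation, a multiset of $k$ residues modulo $d$ is determined by its cyclic sequence of $k$ gaps, which are non-negative integers with sum $d$. As $k$ is prime, every non-constant sequence of gaps has $k$ distinct rotations. The total number of classes is therefore at most
\[
\sum_{d=1}^T\Big(\frac1k\binom{d+k-1}{k-1}+1\Big)\le\frac1k\binom{T+k}{k}+T=\frac{T+k}{k^2}\binom{T+k-1}{k-1}+T .
\]
By our choice of $m$ and $k$,
\[
\frac1H\binom{T+k-1}{k-1}=\prod_{i=1}^{k-1}\frac{T+i}{m-1+i}\le\Big(\frac{T+1}m\Big)^k\le e^{1/2+o(1)}<2 .
\]
Since $k^2\ge16T$, there are at most $(\frac18+o(1))H$ classes in all.
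\end{proof}

\begin{proof}[Proof of Proposition \ref{prop4}]
Let $\xi(x)$ be the first coordinate of $x$, and for $S\in\mathcal W$ define the character
\[
e_S(x)=\exp\Big(2\pi i\sum_{s\in S}\xi\big(A^{s-\lfloor m/2\rfloor}x\big)\Big).
\]
Multiplicities in $S$ are at most $2$, so the frequency of $e_S$ has size $O(e^{\lambda m/2})$.

The characters $e_S\circ A^j$, for $S\in\mathcal W$ and $j\in\mathbb Z$, are all distinct. To see this, note that the multisets $S+j$ are distinct, because $\min S=0$. The quotient of two of the characters is thus $\exp(2\pi i\,\xi(P(A)x))$, where $P$ is a non-zero Laurent polynomial with integer coefficients of size at most $2$. Since $e^\lambda\ge2+\sqrt3>3$, the leading term of $P(e^\lambda)$ outweighs all the others. So $P$ vanishes neither at $e^\lambda$ nor at its algebraic conjugate $e^{-\lambda}$. The matrix $P(A)$ is therefore non-singular, and the quotient is not trivial.

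Let $V$ be the space of sums $\sum_{S\in\mathcal W}c_Se_S$ whose coefficients add up to zero on every $d$-class with $d\le T$. By Lemma \ref{lem4} its dimension $N$ is at least $|\mathcal W|/2$. If $A^dx=x$, then $\sum_{0\le j<d}e_S(A^jx)$ depends only on the $d$-class of $S$. Every $F\in V$ therefore has the first property, and by the previous paragraph it also has the second if $\|F\|_2=1$.

To arrange the third property we use random signs, following Salem and Zygmund \cite{SZ}. Take an orthonormal basis $G_1,\dots,G_N$ of $V$, and put $F=N^{-1/2}\sum_{i}\epsilon_iG_i$ with independent uniform signs $\epsilon_i$. Then $\|F\|_2=1$. For every $x$, Bessel's inequality gives
\[
\sum_{i=1}^N|G_i(x)|^2\le\sum_{S\in\mathcal W}|e_S(x)|^2=|\mathcal W|\le2N .
\]
By Hoeffding's inequality, applied to the real and imaginary parts, $|F(x)|>t$ with probability at most $4e^{-t^2/8}$. Bernstein's inequality gives $\|\nabla F\|_\infty\ll e^{\lambda m/2}\|F\|_\infty$, so that $\|F\|_\infty$ is at most twice the maximum of $|F|$ over a fixed grid of $O(e^{\lambda m})$ points. Taking $t$ to be a large multiple of $\sqrt T$, we see that $\|F\|_\infty\ll\sqrt T$ for some choice of the signs. The bound for the gradient follows from Bernstein's inequality once more.
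\end{proof}

\section{Further questions}

For the flows of Theorem \ref{thm3}, the ratio
\[
\frac{\log E(T)+\frac12\alpha\lambda T}{\sqrt T}
\]
lies between two positive constants when $T$ is large. We do not know whether it has a limit. The construction in Section 4 uses the fact that there are only $T$ different lengths up to $T$. This fails for the geodesic flow of a hyperbolic surface, and it would be interesting to know whether the secondary term in Theorem \ref{thm1} is needed there.

In general Theorem \ref{thm1} depends on the weakest rate of expansion and contraction, while Proposition \ref{prop3} depends on the strongest rate along a closed orbit of our choice. These need not agree. For the geodesic flow of a complex hyperbolic manifold with curvature between $-4$ and $-1$, our results place the exponent of $E(T)$ between $\alpha/2$ and $\alpha$, and we have not determined it.

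Finally, one may ask the same questions for cocycles with values in a compact non-abelian Lie group. The alternating sums of Lemma \ref{lem2} have no evident counterpart in that setting, and we do not know whether the exponent $\alpha\lambda/2$ persists.

\end{document}
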